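\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hau}{\mathcal{H}}
\newcommand{\leb}{\mathcal{L}}
\newcommand{\netm}{\mathcal{M}}
\newcommand{\grint}{\mathrm{G}}
\newcommand{\gauge}{\mathfrak{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\og}{\overline{g}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{Singularity sets of L\'evy processes via Baire's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60G51; Secondary 60G17, 28A78, 28A80}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of A.~Durand's theorem on the Hausdorff
measures and the large intersection properties of the H\"older singularity sets
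of a L\'evy process. Ubiquity and mass transference are replaced by Baire's
theorem and a bound on the squared spacings of a Poisson process. The proof
applies to every L\'evy process, and one almost sure event serves for all gauge
functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_t)_{t\geq0}$ be a L\'evy process in $\R^d$, let
$\Delta X_s=X_s-X_{s^-}$, and let $S$ be the countable set of times $s>0$ with
$\Delta X_s\neq0$. The \emph{H\"older exponent} $h_X(t)$ is the supremum of the
$\alpha\geq0$ for which $\|X_{t'}-P(t'-t)\|=O(|t'-t|^\alpha)$ as $t'\to t$, for
some $\R^d$-valued polynomial $P$. It gives rise to the \emph{singularity sets}
\[
E_h=\{t\geq0 \mid h_X(t)=h\}
\qquad\text{and}\qquad
\tilde E_h=\{t\in[0,\infty)\setminus S \mid h_X(t)\leq h\}.
\]
S.~Jaffard~\cite{Jaffard} expressed $h_X(t)$ in terms of the jumps near $t$ and
found the Hausdorff dimension of $E_h$. A.~Durand~\cite{Durand} then obtained
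zero--infinity laws for the Hausdorff measures of these sets, and showed that
$\tilde E_h$ is a set with large intersection, in a sense that refines
K.~Falconer's~\cite{Falconer}. Both papers impose a summability condition on
the L\'evy measure, which P.~Balan\c{c}a~\cite{Balanca} later removed.

The lower bounds in~\cite{Durand} are obtained by transference. Dilated
intervals around the jump times are shown to cover almost every point
infinitely often. The ubiquity theorem of~\cite{DurandUbiq}, a counterpart of
the mass transference principle of V.~Beresnevich and S.~Velani~\cite{BV},
turns this into membership in a large intersection class. One then invokes the
stability of these classes under countable intersections, and builds a
perturbed gauge function to reach the critical Hausdorff measure. This approach
is developed systematically in~\cite{DurandDesc}. Simpler proofs of
transference theorems are due to T.~Persson~\cite{Persson}, who uses Riesz
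energies and treats power gauges, and to S.~Eriksson-Bique~\cite{EB} and
Y.~He~\cite{He}, who work with Hausdorff contents. Along this route one still
needs the full measure statement, a content bound for unions of intervals, a
theorem carrying such bounds over to countable intersections, and a passage
from content to infinite measure.

In this paper, we prove Durand's main theorem without transference. All the
lower bounds come from one fact, Proposition~\ref{prpcover}: for the relevant
gauge functions $g$, \emph{intervals $I_p$ that cover $\tilde E_h$ and satisfy
$\sum_p g(|I_p|)<\infty$ must cover almost every positive real}. Otherwise they
would leave out a compact set $K$ of positive measure with few large gaps. The
jump times are too evenly spread to stay away from any portion of such a set,
so $K$ meets $\tilde E_h$ by Baire's theorem. No covering lemma, Cantor
construction or mass distribution is needed, and of the large intersection
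classes we use only the definition. We also prove Jaffard's formula,
which~\cite{Durand} quotes, so that nothing beyond textbook results is assumed.
The parts of~\cite{Durand} on moduli of continuity and wavelet series are not
considered here.

Several ingredients are borrowed. Our proof of Jaffard's formula follows the
exponential moment argument of~\cite{Balanca}. Baire's theorem is a known way
of showing that a random limsup set hits a given compact set, see
D.~Khoshnevisan, Y.~Peres and Y.~Xiao~\cite{KPX}; here the compact set comes
from a covering and depends on the sample path. Summability conditions on the
gaps of a compact set are those of the theory of Beurling--Carleson
sets~\cite{Carleson}, and the sum of squared spacings is M.~Greenwood's
statistic~\cite{Greenwood}. The uniformity in $g$ that we obtain is in the
spirit of the eutaxy of random sequences, see~\cite{DurandDesc}.

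\section{Statement of the results}

We keep the notation of~\cite{Durand}. The norm on $\R^d$ is the Euclidean one,
$|\cdot|$ denotes diameter and $\leb$ is the Lebesgue measure on $\R$. Let
$\pi$ be the L\'evy measure of $X$, let $q$ be the quadratic form of its
Gaussian part, and put
\[
\beta=\inf\biggl\{\gamma\geq0 \biggm|
\int_{\|x\|\leq1}\|x\|^\gamma\,\pi(\dd x)<\infty\biggr\}\in[0,2],
\qquad
\beta'=\begin{cases}\beta&\text{if }q=0,\\ 2&\text{if }q\neq0.\end{cases}
\]
We agree that $1/0=\infty$ and $\inf\emptyset=\infty$. No assumption is made on
$\pi$ or $q$.

\subsection{Size properties of the singularity sets}

Let $\gauge$ be the set of \emph{gauge functions}, that is, nondecreasing
functions $g$ on some interval $[0,\eps]$ with $g(0^+)=g(0)=0$. The Hausdorff
measure $\hau^g(F)$ is the limit as $\delta\to0$ of the infimum of
$\sum_p g(|I_p|)$ over all countable coverings of $F\subseteq\R$ by intervals
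of length less than $\delta$. Let $\gauge_1$ consist of the $g\in\gauge$ for
which $g(r)/r$ is positive and nonincreasing near zero. For $g\in\gauge$, put
\[
g_1(r)=r\inf_{0<\rho\leq r}\frac{g(\rho)}{\rho}
\qquad\text{and}\qquad
h_g=\inf\biggl\{\alpha>0 \biggm|
\int_{0^+} g_1(\|x\|^{1/\alpha})\,\pi(\dd x)=\infty\biggr\},
\]
the integral being over a small neighborhood of the origin. If $g\in\gauge_1$,
then $g_1=g$ near zero.

\begin{thm}\label{thmsize}
Almost surely, for all $g\in\gauge$, all $h\in[0,1/\beta')$ and all nonempty
open sets $V\subseteq(0,\infty)$,
\[
\hau^g(E_h\cap V)=
\begin{cases}0&\text{if }h<h_g,\\ \infty&\text{if }h=h_g,\end{cases}
\qquad
\hau^g(\tilde E_h\cap V)=
\begin{cases}0&\text{if }h<h_g,\\ \infty&\text{if }h\geq h_g.\end{cases}
\]
\end{thm}

\subsection{Large intersection properties of the singularity sets}

Fix an integer $c\geq2$. For $g\in\gauge_1$, let $(0,\eps_g)$ be the largest
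such subinterval of $(0,1)$ on which $g$ is nondecreasing and $g(r)/r$ is
nonincreasing. Let $\Lambda_g$ be the family of $c$-adic intervals
$c^{-j}[k,k+1)$, $j,k\in\Z$, of length less than $\eps_g$. The net measure
$\netm^g_\infty(F)$ is the infimum of $\sum_p g(|\lambda_p|)$ over all
countable coverings of $F$ by intervals $\lambda_p\in\Lambda_g$. The notation
$\og\prec g$ means that $\og(r)/g(r)$ tends monotonically to infinity as
$r\to0$. The following classes come from~\cite{DurandUbiq}.

\begin{df}
For $g\in\gauge_1$ and a nonempty open set $V\subseteq\R$, a set $F\subseteq\R$
belongs to $\grint^g(V)$ if it is a $G_\delta$-set and
$\netm^{\og}_\infty(F\cap U)=\netm^{\og}_\infty(U)$ whenever $U\subseteq V$ is
open, $\og\in\gauge_1$ and $\og\prec g$.
\end{df}

\begin{thm}\label{thmgrint}
Almost surely, for all $g\in\gauge_1$, all $h\in[0,1/\beta')$ and all nonempty
open sets $V\subseteq(0,\infty)$,
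\[
\tilde E_h\in\grint^g(V)\qquad\Longleftrightarrow\qquad h\geq h_g.
\]
\end{thm}

\section{Singularity sets}

The main result of~\cite{Durand}, Theorem~7 there, is formulated for composite
gauge functions. Let $\mathcal D_1$ be the set of $v\in\gauge_1$ for which
$\gamma_v=\lim_{r\to0}\log v(r)/\log r$ exists; then $\gamma_v\in[0,1]$.

\begin{thm}\label{thmmain}
Almost surely, for all $u\in\gauge_1$ with $h_u<\infty$, all
$v\in\mathcal D_1$, all $h\in[0,1/\beta')$ and all nonempty open sets
$V\subseteq(0,\infty)$:
\begin{enumerate}
\item if $h<h_{u\circ v}$, then
$\hau^{u\circ v}(E_h\cap V)=\hau^{u\circ v}(\tilde E_h\cap V)=0$ and
$\tilde E_h\notin\grint^{u\circ v}(V)$;
\item if $h\geq h_{u\circ v}$, then $\hau^{u\circ v}(\tilde E_h\cap V)=\infty$
and $\tilde E_h\in\grint^{u\circ v}(V)$;
\item if $h_{u\circ v}\leq h\leq h_u$, then
$\hau^{u\circ v}(E_h\cap V)=\infty$.
\end{enumerate}
\end{thm}

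This is Durand's statement, except that there is no condition on $\pi$ and that
the event does not depend on $u$. After two lemmas, which contain all the
probability theory, we prove Theorems~\ref{thmsize} and~\ref{thmgrint} by a
deterministic argument. Theorem~\ref{thmmain} then takes a few lines.

\subsection{Preliminary results}

For $\alpha>0$ and $k\in\N=\{1,2,\dots\}$, consider the open set
\[
U_{\alpha,k}=\bigl\{t\in\R \bigm|
|t-s|<\min(1/k,\|\Delta X_s\|^{1/\alpha})\text{ for some }s\in S\bigr\},
\]
and put $L_\alpha=\bigcap_k U_{\alpha,k}\subseteq[0,\infty)$. Thus
$t\notin L_\alpha$ if and only if
\begin{equation}\label{eqnojump}
\|\Delta X_s\|\leq|s-t|^\alpha
\quad\text{for all $s\in S$ in some neighborhood of $t$.}
\end{equation}
In particular, $L_\alpha$ grows with $\alpha$.

\begin{lem}[S.~Jaffard, P.~Balan\c{c}a]\label{lemholder}
Almost surely, for all $h\in[0,1/\beta')$,
\[
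\tilde E_h=\Bigl(\bigcap_{\alpha>h}L_\alpha\Bigr)\setminus S.
\]
\end{lem}

\begin{proof}
A bound $\|X_{t'}-P(t'-t)\|=O(|t'-t|^{\alpha'})$ passes to left limits and
gives $\|\Delta X_s\|=O(|s-t|^{\alpha'})$. So~\eqref{eqnojump} holds whenever
$t\notin S$ and $h_X(t)>\alpha$. By monotonicity, it remains to show that for
each rational $\alpha\in(0,1/\beta')$, almost surely, every $t\geq0$
satisfying~\eqref{eqnojump} has $h_X(t)\geq\alpha$.

Put $\gamma=1/\alpha>\beta'$. For $r\in(0,1]$, the L\'evy--It\^o
decomposition~\cite[Theorem~19.2]{Sato} reads
\begin{equation}\label{eqito}
X_t=b_rt+Y^r_t+\sum_{s\leq t,\ \|\Delta X_s\|>r}\Delta X_s,
\qquad b_r=b_1-\int_{r<\|x\|\leq1}x\,\pi(\dd x),
\end{equation}
where $Y^r$ is a centered L\'evy process with Gaussian form $q$, whose L\'evy
measure is the restriction of $\pi$ to $\{\|x\|\leq r\}$. There are $b\in\R^d$
and $C<\infty$ such that, for all $r\in(0,1]$ and all unit vectors $\theta$,
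\[
\|b_r-b\|\leq Cr^{1-\gamma}
\qquad\text{and}\qquad
q(\theta)+\int_{\|x\|\leq r}\|x\|^2\,\pi(\dd x)\leq Cr^{2-\gamma}.
\]
For the first bound, take $b=b_1$ if $\gamma\geq1$ and $b=\lim_{r\to0}b_r$ if
$\gamma<1$; in both cases $\|x\|\leq r^{1-\gamma}\|x\|^\gamma$ on the domain of
the integral giving $b_r-b$. The second bound is obvious if $\gamma\geq2$;
otherwise $q=0$ and $\|x\|^2\leq r^{2-\gamma}\|x\|^\gamma$. Since
$e^z-1-z\leq z^2$ on $[-1,1]$, the formula for exponential
moments~\cite[Theorem~25.17]{Sato} gives
\[
\log\mathbb E\bigl[e^{\theta\cdot Y^r_t/r}\bigr]
=\frac{t\,q(\theta)}{2r^2}
+t\int_{\|x\|\leq r}\Bigl(e^{\theta\cdot x/r}-1-\frac{\theta\cdot x}{r}\Bigr)
\pi(\dd x)\leq Ctr^{-\gamma}.
\]
Let $r=2^{-j}$. By Doob's inequality, the probability that $\theta\cdot Y^r$
exceeds $j^2r$ on $[0,2r^\gamma]$ is at most $e^{2C-j^2}$. Apply this to the
$2d$ signed coordinate vectors and to the increments of $Y^r$ on the intervals
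$[nr^\gamma,(n+2)r^\gamma]$, for integers $0\leq n\leq jr^{-\gamma}$. As
$\sum_j j2^{\gamma j}e^{-j^2}<\infty$, the Borel--Cantelli lemma shows that
almost surely, for all large $j$,
\[
\|Y^r_{t'}-Y^r_t\|\leq2\sqrt d\,j^2r
\qquad\text{whenever } t,t'\in[0,j]\text{ and }|t'-t|\leq r^\gamma.
\]
Now let $t$ satisfy~\eqref{eqnojump}. For $t'\neq t$ close to $t$, choose
$r=2^{-j}$ with $r/2<|t'-t|^\alpha\leq r$. The sum in~\eqref{eqito} is the same
at $t$ and $t'$, so
\[
\|X_{t'}-X_t-(t'-t)b\|\leq Cr+2\sqrt d\,j^2r
=O\bigl(|t'-t|^\alpha\log^2|t'-t|\bigr).
\]
Hence $h_X(t)\geq\alpha$.
\end{proof}

For $r>0$, the set $S_r=\{s\in S \mid \|\Delta X_s\|\geq r\}$ is a Poisson
process on $(0,\infty)$ with finite rate $\nu(r)=\pi(\{\|x\|\geq r\})$. The
next lemma says that it is evenly spread.

\begin{lem}\label{lemspacing}
Almost surely, for each $T\in\N$ there is $C_T<\infty$ such that for all $r>0$:
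\begin{enumerate}
\item[(a)] $\#(S_r\cap[0,T])\leq C_T(1+\nu(r))$;
\item[(b)] if $A\subseteq[0,T]\setminus S_r$ is a union of at most $n$
intervals, then $\nu(r)\leb(A)^2\leq C_T\,n$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $A$ in~(b) lies in at most $n$ components of $[0,T]\setminus S_r$. By
the Cauchy--Schwarz inequality, (b) holds as soon as $\nu(r)$ times the sum of
the squared lengths of all the components is at most $C_T$. By left-continuity,
this bound and~(a) need only be checked for rational $r$.

Take a Poisson process of unit intensity on $(0,\infty)^2$, and let $\Pi_\rho$
be the set of abscissas of its points with ordinate at most $\rho$. The
families $(S_r)_r$ and $(\Pi_{\nu(r)})_r$ have the same law: as $r$ decreases,
both grow by independent Poisson processes whose rates are the increments of
$\nu$. Let $N_\rho=\#(\Pi_\rho\cap[0,T])$, and let $Q_\rho$ be the sum of the
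squared lengths of the components of $[0,T]\setminus\Pi_\rho$. These quantities
are monotonic in $\rho$, and $Q_\rho\leq T^2$. So it suffices to show that
almost surely $N_\rho=O(\rho)$ and $Q_\rho=O(1/\rho)$ along $\rho=2^j$.

Let $m=2T\rho$. The successive spacings of $\Pi_\rho$ are
$\xi_1/\rho,\xi_2/\rho,\dots$, where the $\xi_i$ are independent exponential
variables with $\mathbb E[\xi_i]=1$ and $\mathbb E[\xi_i^2]=2$. By Chebyshev's
inequality, outside an event of probability $O(2^{-j})$,
\[
\xi_1+\dots+\xi_m>m/2\qquad\text{and}\qquad\xi_1^2+\dots+\xi_m^2<3m.
\]
Then the $m$th point of $\Pi_\rho$ lies beyond $T$, so $N_\rho<2T\rho$ and
$Q_\rho<6T/\rho$. The Borel--Cantelli lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorems~\ref{thmsize} and~\ref{thmgrint}}

Fix a sample path for which the conclusions of both lemmas hold. Let
$h\in[0,1/\beta')$, let $V\subseteq(0,\infty)$ be open and nonempty, and let
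$g\in\gauge$.

We begin with the usual reduction to $g\in\gauge_1$, see~\cite{DurandUbiq}. The
function $g_1(r)=\inf_{z\geq1}zg(r/z)$ is nondecreasing and at most $g$, and
$g_1(r)/r$ is nonincreasing. An interval of length $r$ is covered by at most
$2z$ intervals of length $r/z$, so $\hau^{g_1}\leq\hau^g\leq2\hau^{g_1}$. If
$g_1$ vanishes near zero, then $\hau^g=0$ and $h_g=\infty$, and there is
nothing to prove. Otherwise $g_1\in\gauge_1$ and $h_{g_1}=h_g$. We may thus
assume that $g\in\gauge_1$.

Next, replace $g$ by its \emph{truncation} $r\mapsto g(\min(r,\eps_g/2))$,
which changes none of $\hau^g$, $h_g$ and $\grint^g(V)$. Now $g$ is bounded and
nondecreasing on $[0,\infty)$, and $g(r)/r$ is positive and nonincreasing on
$(0,\infty)$. In particular, $g$ is continuous. If a bounded interval $I$ with
$|I|>0$ is covered up to a null set by subintervals $I_p$, then
\begin{equation}\label{eqsubadd}
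g(|I|)\leq\frac{g(|I|)}{|I|}\sum_p|I_p|\leq\sum_p g(|I_p|).
\end{equation}
The Stieltjes measure $\dd g$ is finite. For any countable family of reals
$\ell_i\geq0$ and any $\alpha>0$, Fubini's theorem gives
\begin{align}
\sum_i g(\ell_i)&=\int_0^\infty\#\{i\mid\ell_i\geq y\}\,\dd g(y),
\label{eqcount}\\
\int g(\|x\|^{1/\alpha})\,\pi(\dd x)&=\int_0^\infty\nu(y^\alpha)\,\dd g(y).
\label{eqtest}
\end{align}
In~\eqref{eqtest}, the contribution of $\{\|x\|>1\}$ is finite and that of
$\{\|x\|\leq1\}$ grows with $\alpha$. So this integral is finite for
$\alpha<h_g$ and infinite for $\alpha>h_g$.

The theorems are the conjunction of Propositions~\ref{prpgrint}
to~\ref{prpinfty} below. The lower bounds rest on the following statement.

\begin{prp}\label{prpcover}
Suppose that $h\geq h_g$, and let $U\subseteq(0,\infty)$ be open. If bounded
intervals $I_p$, $p\in\N$, cover $\tilde E_h\cap U$ and
$\sum_p g(|I_p|)<\infty$, then they cover almost every point of $U$.
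\end{prp}

\begin{proof}
Otherwise, $B=I\setminus\bigcup_pI_p$ has positive measure for some compact
interval $I\subseteq U$. Take $T\in\N$ with $I\subseteq[0,T]$, and let
$K\subseteq I$ be the support of the restriction of $\leb$ to $B$. Then $K$ is
compact and nonempty, $\leb(B\setminus K)=0$, and every open interval that
meets $K$ meets it in a set of positive measure.

Call \emph{gaps} the bounded components of $\R\setminus K$. The interior of
each $I_p$ misses $K$, so it lies inside any gap that it meets. Each gap is
thus covered, up to a null set, by the interiors that it contains. Let $M(y)$
be the number of gaps of length at least $y$. By~\eqref{eqcount}
and~\eqref{eqsubadd},
\begin{equation}\label{eqgaps}
\int_0^\infty M(y)\,\dd g(y)=\sum_{G\text{ gap}}g(|G|)
\leq\sum_p g(|I_p|)<\infty.
\end{equation}

We claim that $U_{\alpha,k}\cap K$ is dense in $K$ for all $\alpha>h$ and
$k\in\N$. If not, there are $a<b$ in $K$, with $b-a<1/k$, such that
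$K'=K\cap[a,b]$ has positive measure and misses $U_{\alpha,k}$. For $y>0$,
remove from $[a,b]$ the gaps of length at least $y$. What remains is a union
$A_y\supseteq K'$ of at most $M(y)+1$ intervals. Each $s\in A_y$ is at distance
less than $\min(1/k,y)$ from some $t\in K'$. Hence $s\notin S_{y^\alpha}$, for
otherwise $t$ would belong to $U_{\alpha,k}$. Lemma~\ref{lemspacing}(b) now
gives
\[
\nu(y^\alpha)\,\leb(K')^2\leq C_T\,(M(y)+1)\qquad\text{for all }y>0.
\]
Integrating against $\dd g(y)$ and using~\eqref{eqgaps}, we find
that~\eqref{eqtest} is finite. This contradicts $\alpha>h_g$ and proves the
claim.

Since $K$ has no isolated point, its countable subsets are meager in $K$. By
Baire's theorem, some $t\in K$ belongs to $U_{h+1/n,k}$ for all $n,k\in\N$, and
is neither a jump time nor an endpoint of any $I_p$. This point lies in no
$I_p$. But it lies in $\tilde E_h\cap U$ by Lemma~\ref{lemholder}, a
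contradiction.
\end{proof}

\begin{prp}\label{prpgrint}
If $h\geq h_g$, then $\tilde E_h\in\grint^g(V)$.
\end{prp}

\begin{proof}
By Lemma~\ref{lemholder}, $\tilde E_h=(\bigcap_{n,k}U_{h+1/n,k})\setminus S$ is
a $G_\delta$-set. Let $U\subseteq V$ be open, and let $\og\in\gauge_1$ with
$\og\prec g$, so that $h_{\og}\leq h_g\leq h$. Consider a covering of
$\tilde E_h\cap U$ by intervals $\lambda_p\in\Lambda_{\og}$ with
$\sum_p\og(|\lambda_p|)<\infty$. By Proposition~\ref{prpcover}, applied to the
truncation of $\og$, they cover almost all of $U$.

Among the intervals of $\Lambda_{\og}$ that are covered by $\bigcup_p\lambda_p$
up to a null set, let $J_1,J_2,\dots$ be the maximal ones. They are disjoint,
and each $\lambda_p$ lies in one of them. They cover $U$, because $U$ is a
union of intervals of $\Lambda_{\og}$. Inequality~\eqref{eqsubadd} holds for
$\og$ on intervals shorter than $\eps_{\og}$, so
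\[
\netm^{\og}_\infty(U)\leq\sum_i\og(|J_i|)\leq\sum_p\og(|\lambda_p|).
\]
Thus $\netm^{\og}_\infty(U)\leq\netm^{\og}_\infty(\tilde E_h\cap U)$, and the
reverse inequality is trivial.
\end{proof}

\begin{prp}\label{prpzero}
If $h<h_g$, then $\hau^g(E_h)=\hau^g(\tilde E_h)=0$ and
$\tilde E_h\notin\grint^g(V)$.
\end{prp}

\begin{proof}
Take $\alpha\in(h,h_g)$ and $T\in\N$, and put
$\ell_s=\|\Delta X_s\|^{1/\alpha}$. By~\eqref{eqcount} and
Lemma~\ref{lemspacing}(a),
\[
\sum_{s\in S\cap[0,T]}g(2\ell_s)\leq2\sum_{s\in S\cap[0,T]}g(\ell_s)
\leq2C_T\int_0^\infty(1+\nu(y^\alpha))\,\dd g(y)<\infty.
\]
A point of $\tilde E_h\cap[0,T)$ lies in $L_\alpha\setminus S$, hence in
infinitely many of the intervals $(s-\ell_s,s+\ell_s)$, $s\in S\cap[0,T]$.
Discarding finitely many of them, we get coverings with arbitrarily small
$g$-sum, and therefore arbitrarily small mesh. So $\hau^g(\tilde E_h)=0$. As
$E_h\subseteq\tilde E_h\cup S$, also $\hau^g(E_h)=0$.

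By dominated convergence, there are $\eta_n\in(0,2^{-n}]$, $n\in\N$, with
\[
\int\min\bigl(g(\|x\|^{1/\alpha}),\eta_n\bigr)\,\pi(\dd x)\leq2^{-n}.
\]
Put $\og=\sum_n\min(g,\eta_n)$. Like $g$, this is a bounded gauge function with
$\og(r)/r$ positive and nonincreasing on $(0,\infty)$. We have $\og\prec g$
because $\og/g=\sum_n\min(1,\eta_n/g)$. The integral~\eqref{eqtest} is finite
for $\og$, so the above coverings also have arbitrarily small $\og$-sum. An
interval of length $r>0$ is covered by $c+1$ $c$-adic intervals of length at
most $r$, whence $\netm^{\og}_\infty(\tilde E_h)=0$. On the other hand,
$\og(r)\geq\og(1)r$ for $r\leq1$, so
$\netm^{\og}_\infty(V)\geq\og(1)\leb(V)>0$. Hence
$\tilde E_h\notin\grint^g(V)$.
\end{proof}

\begin{prp}\label{prpinfty}
If $h\geq h_g$, then $\hau^g(\tilde E_h\cap V)=\infty$. If $h=h_g$, then also
$\hau^g(E_h\cap V)=\infty$.
\end{prp}

\begin{proof}
For $\alpha\in(h,1/\beta)$, the function $\|x\|^{1/\alpha}$ is $\pi$-integrable
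near the origin, whereas $g(\|x\|^{1/\alpha})$ is not. So the monotonic ratio
$g(\delta)/\delta$ tends to infinity as $\delta\to0$. Let intervals $I_p$ of
length less than $\delta$ cover $\tilde E_h\cap V$. If their $g$-sum is finite,
Proposition~\ref{prpcover} gives
\[
\sum_p g(|I_p|)\geq\frac{g(\delta)}{\delta}\sum_p|I_p|
\geq\frac{g(\delta)}{\delta}\,\leb(V).
\]
Letting $\delta\to0$ proves the first assertion. The set
$\tilde E_h\setminus E_h$ is the union of the $\tilde E_{h'}$ over all rational
$h'\in[0,h)$. When $h=h_g$, it is $\hau^g$-null by Proposition~\ref{prpzero},
which proves the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thmmain}}

We work on the event where Theorems~\ref{thmsize} and~\ref{thmgrint} hold. Near
zero, $u(v(r))/r$ is the product of the positive nonincreasing functions
$u(v(r))/v(r)$ and $v(r)/r$, so $u\circ v\in\gauge_1$. Taking $g=u\circ v$ in
those theorems gives (1), (2) and the case $h=h_{u\circ v}$ of (3).

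Suppose now that $h_{u\circ v}<h\leq h_u$. For $a\in(0,1]$, the function
$u_a(r)=u(r^a)$ belongs to $\gauge_1$ and $h_{u_a}=ah_u$. If $a<\gamma_v$, then
$u\circ v\leq u_a$ near zero, so $h_{u\circ v}\geq ah_u$. Hence
$\gamma_vh_u\leq h_{u\circ v}<h$. Take $a=h/h_u\in(\gamma_v,1]$. Then
$u\circ v\geq u_a$ near zero and $h_{u_a}=h$, so Theorem~\ref{thmsize} gives
\[
\hau^{u\circ v}(E_h\cap V)\geq\hau^{u_a}(E_h\cap V)=\infty.
\]
This completes the proof.

\begin{rem}
Theorems~2 and~5 of~\cite{Durand} are contained in Theorems~\ref{thmsize}
and~\ref{thmgrint} above. Theorem~3 of~\cite{Durand}, where $\beta>0$, is the
case $u(r)=r$, $v=g_1$ of Theorem~\ref{thmmain} above, since then
$h_u=1/\beta\geq1/\beta'$.
\end{rem}

\end{document}
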